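\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}

\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\val}{\mathsf{val}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}

\begin{document}

\title{The Accuracy of Weight Functions in Graph Pebbling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In graph pebbling, moving a pebble across an edge costs a second pebble, and the pebbling number $\pi(G,r)$ is the least supply that can reach the vertex $r$ however it is placed. Hurlbert's Weight Function Lemma bounds $\pi(G,r)-1$ by the optimum $z_{G,r}$ of an integer linear program with one constraint for each subtree at $r$. He asked whether $z_{G,r}/\pi(G,r)$ is bounded, perhaps by $2$.

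We show that it is not, and we find its growth rate, including the constant: the largest ratio on $n$ vertices is $(\frac12+o(1))\log_2 n$. The upper bound comes from a converse to the Weight Function Lemma.

We also give a weight function that characterizes solvability on powers of paths and cycles. It yields the pebbling number of every power of every cycle. This determines the pebbling exponent of cycles exactly, completing the solution of a problem of Pachter, Snevily, and Voxman.
\end{abstract}

\section{Introduction}

Graph pebbling, which goes back to Chung \cite{Chun}, models the delivery of a resource that is partly consumed on the way. Let $G=(V,E)$ be a connected graph on $n\ge2$ vertices with a {\em root} $r$. A {\em configuration} is a function $C:V\to\mathbb N=\{0,1,\ldots\}$. We write $C(A)=\sum_{v\in A}C(v)$ and call $|C|=C(V)$ its {\em size}. A {\em step} from $u$ to a neighbor $v$ deletes two pebbles at $u$ and creates one at $v$. A configuration is {\em solvable} if some sequence of steps puts a pebble on $r$. The {\em pebbling number} $\pi(G,r)$ exceeds the largest size of an unsolvable configuration by one, and $\pi(G)=\max_r\pi(G,r)$.

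Single pebbles cannot move, so $\pi(G,r)\ge n$. Graphs with $\pi(G)=n$ are said to be {\em Class 0}. The {\em power} $G^{(k)}$ joins the vertices at distance at most $k$ in $G$, and the {\em pebbling exponent} $e_\pi(G)$ is the least $k$ for which $G^{(k)}$ is Class 0. We write $\lg$ for $\log_2$, $\one_A$ for the indicator of $A$, and $\one=\one_V$.

\subsection{Bounding Pebbling Numbers}

Deciding whether $\pi(G)\le k$ is $\Pi_2^{\mathsf P}$-complete \cite{MilCla}, so one looks for bounds with short certificates. The standard tool is due to Hurlbert \cite{Hurl}. For a subtree $T$ of $G$ containing $r$, let $d_T(v)$ be the distance from $v$ to $r$ in $T$. Set $w_T(v)=2^{-d_T(v)}$ on $T-r$ and $w_T(v)=0$ elsewhere, and put $w_T(C)=\sum_vw_T(v)C(v)$. Call a function $C:V\to\mathbb R_{\ge0}$ {\em feasible} if $C(r)=0$ and
\begin{equation}\label{LP}
w_T(C)\le w_T(\one)\qquad\text{for every such }T.
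\end{equation}
The basic and nonbasic strategies of \cite{Hurl} are nonnegative combinations of the $w_T$, so they define the same feasible region.

\begin{lem}[Weight Function Lemma \cite{Hurl}]
Every unsolvable configuration is feasible.
\end{lem}

Let $z_{G,r}$ be the largest size of a feasible integer function, and $\hat z_{G,r}$ the largest size of a feasible real one. Then $\pi(G,r)-1\le z_{G,r}\le\hat z_{G,r}$. Hurlbert asked whether $z_{G,r}\le c\,\pi(G,r)$ for an absolute constant $c$, suggested $c=2$, and proved that bound for cubes. Later work added weight functions on graphs other than trees \cite{CPXY,YYZ}, automated the search for certificates \cite{FPY}, and bounded $\hat z_{G,r}$ from below using the distance layers of $r$ \cite{BMF}. To our knowledge the question itself has remained open.

A principal application in \cite{Hurl} concerns the problem of Pachter, Snevily, and Voxman \cite{PSV} of finding $e_\pi(C_n)$. The bounds given there are
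\begin{equation}\label{old}
\frac{n}{2\lg n}\le e_\pi(C_n)\le\frac{n}{2(\lg n-\lg\lg n)}.
\end{equation}
The values $\pi(C_{2d})=2^d$ and $\pi(C_{2d+1})=2\lfloor2^{d+1}/3\rfloor+1$ are from \cite{PSV}, and squares of cycles were treated in \cite{YZZ1,YZZ2}. The closest general result is that of Alc\'on and Hurlbert \cite{AlcHur}, who found the pebbling numbers of all powers of paths.

\subsection{Results}

We settle both problems.

\begin{enumerate}
\item
The Weight Function Lemma has a converse (Lemma \ref{converse}). It gives $\hat z_{G,r}\le(\pi(G,r)-1)\lg n$ for every rooted graph, and with a rounding argument (Theorem \ref{upper}),
\[
\hat z_{G,r}\le\left(\tfrac12+o(1)\right)\pi(G,r)\lg n .
\]
\item
The constant $\frac12$ is best possible, even for the integer program and even when the bound is compared with the unrooted pebbling number. For every $n$ there is an $n$-vertex rooted graph with $z_{G,r}\ge(\frac12-o(1))\pi(G)\lg n$ (Theorem \ref{lower}). So Hurlbert's question has a negative answer.
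\item
A weight function that is sensitive to parity characterizes solvability on powers of paths (Lemma \ref{block}). From it we obtain $\pi(C_n^{(k)})$ for all $n$ and $k$ (Theorem \ref{cycles}), and an exact formula in place of (\ref{old}) (Corollary \ref{exponent}).
\end{enumerate}

The proofs use two standard facts. The No-Cycle Lemma \cite{Moews} says that a solvable configuration has a solution whose steps form an acyclic digraph. Hoeffding's inequality \cite{Hoef} concerns a sum $X$ of $s$ random variables, each confined to an interval of length $a$, that are either independent or sampled without replacement from a finite population. It says that each of $\Pr[X\ge\mathbb EX+t]$ and $\Pr[X\le\mathbb EX-t]$ is at most $\exp(-2t^2/(sa^2))$ for $t\ge0$.

\section{A Converse to the Weight Function Lemma}

The feasible region is convex, and a nonnegative function lying below a feasible one is feasible. We use these facts freely.

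\subsection{From Solutions to Trees}

A solution may send pebbles from one vertex in several directions, so it need not follow a tree. We extract a tree from it at random.

\begin{lem}[Converse Lemma]\label{converse}
Let $K>\frac12\lg n$ and let $D$ be a configuration. If $KD$ is feasible then $D$ is unsolvable.
\end{lem}

\begin{proof}
Suppose that $D$ is solvable, and take an acyclic solution with the fewest steps. Let $f(v,u)$ count its steps from $v$ to $u$, and let $\inn(v)$ and $\out(v)$ count the steps into and out of $v$. Since $D(r)=0$, minimality gives $\inn(r)=1$ and $\out(r)=0$. It also shows that every pebble arriving at $v\ne r$ is used by a later step. Hence
\begin{equation}\label{flow}
0\le2\,\out(v)-\inn(v)\le D(v)\qquad(v\ne r).
\end{equation}
Let each $v$ with $\out(v)>0$ independently choose the parent $u$ with probability $f(v,u)/\out(v)$. By acyclicity and (\ref{flow}), the result is a tree $T$ rooted at $r$.

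Put $x_i(v)=2^{-i}\Pr[v\in T,\ d_T(v)=i]$. If $f(v,u)>0$ then, again by acyclicity, $d_T(u)$ is independent of the choice made by $v$. Therefore
\[
2\,\out(v)\,x_{i+1}(v)=\sum_uf(v,u)\,x_i(u).
\]
Set $p_i=\sum_v2\,\out(v)x_i(v)$. Summing over $v$ gives $p_{i+1}=\sum_u\inn(u)x_i(u)$. Thus $p_1=1$, and for $i\ge1$ we get from (\ref{flow}) that
\[
0\le p_i-p_{i+1}\le\sum_vD(v)x_i(v).
\]
Since $p_n=0$, summing over $i$ shows that $\mathbb E\,w_T(D)\ge1$.

Now let $s_i=\sum_vx_i(v)$ for $i\ge1$. Then $s_i\le p_i/2\le1/2$ and $\sum_i2^is_i\le n-1$. With $h=\lfloor\lg n\rfloor$ we obtain
\[
\mathbb E\,w_T(\one)=\sum_{i\ge1}s_i
\le\sum_{i=1}^h\frac{1-2^{i-h-1}}2+\frac{n-1}{2^{h+1}}
=\frac12\left(h+\frac n{2^h}-1\right)\le\frac12\lg n,
\]
because $y-1\le\lg y$ on $[1,2]$. So some $T$ has $w_T(KD)>w_T(\one)$.
\end{proof}

\begin{cor}
Every rooted graph satisfies $\hat z_{G,r}\le(\pi(G,r)-1)\lg n$.
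\end{cor}

\begin{proof}
If $C$ is feasible and $K>\frac12\lg n$, then $D=\lfloor C/K\rfloor$ is unsolvable. Hence $|C|\le K(|D|+n-1)\le2K(\pi(G,r)-1)$. Let $K$ tend to $\frac12\lg n$.
\end{proof}

\subsection{Rounding}

Rounding down cost a factor of two above. To recover it we first reduce the number of constraints that matter. For $A\subseteq V-r$, call $T$ {\em $A$-closed} if, whenever $u\in T$ is adjacent in $G$ to $v\in A$, we have $v\in T$ and $d_T(v)\le d_T(u)+1$.

\begin{lem}\label{closed}
Let $X\ge\one_A$ and $X(r)=0$. If $w_T(X)\le w_T(\one)$ for all $A$-closed $T$, then $X$ is feasible.
\end{lem}

\begin{proof}
Choose $T$ to maximize $w_T(X-\one)$ and, subject to that, $w_T(\one)$. It suffices to show that $T$ is $A$-closed. The branch formed by any $v\in T-r$ and its descendants contributes a nonnegative amount to $w_T(X-\one)$, since it could be deleted.

Let $u\in T$ be adjacent to $v\in A$. If $v\notin T$, add $v$ as a child of $u$. If $d_T(v)>d_T(u)+1$, make $u$ the parent of $v$, which multiplies all weights on the branch at $v$ by the same factor, at least $2$. Either change increases $w_T(\one)$ without decreasing $w_T(X-\one)$, a contradiction.
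\end{proof}

\begin{lem}[Spreading Lemma]\label{spread}
Suppose that $M\one_A$ is feasible and $M\ge3$. Let $A'$ consist of $A$ and the vertices of a matching between $A$ and $V\setminus A$. Then $(M/3)\one_{A'}$ is feasible.
\end{lem}

\begin{proof}
The one-edge trees show that $r$ has no neighbor in $A$, so $r\notin A'$. In an $A$-closed tree, each vertex of $A'\setminus A$ has at most twice the weight of its partner. Thus $w_T(\one_{A'})\le3w_T(\one_A)$, and Lemma \ref{closed} applies.
\end{proof}

We combine these lemmas with randomized rounding (see \cite{RagTho}).

\begin{thm}\label{upper}
Uniformly over rooted graphs on $n$ vertices, $\hat z_{G,r}\le(\frac12+o(1))\,\pi(G,r)\lg n$.
\end{thm}

\begin{proof}
Fix $0<\e<1/3$ and an integer $J\ge2/\e$ with $(eJ/2)^{2/J}\le\exp(\e^3)$. Put $K=\frac12\lg n+1$ and let $n$ be large, so that in particular $\e K3^{-J}\ge1/\e$. Let $C$ be feasible and set $x=(1-\e)C/K$.

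{\em A region with small boundary.}
Let $A_0=\{v:C(v)\ge\e K\}$. For $0\le i<J$, form $A_{i+1}$ by adding to $A_i$ the vertices of a maximal matching between $A_i$ and its complement. By Lemma \ref{spread}, every $\e^{-1}\one_{A_i}$ is feasible. One of the $J$ matchings, say the one chosen for $A_i$, has at most $n/J$ edges. Let $S$ be its vertex set and $R=A_i\setminus S$. Then $|S|\le2n/J\le\e n$ and $A_0\subseteq R\cup S\subseteq V-r$. By maximality of the matching, every edge leaving $R$ ends in $S$. By convexity, $Kx+\one_R$ is feasible.

{\em Unions of balls.}
For $b\in S$ and $v\in R$, let $\delta(b,v)$ be their distance in $G[R\cup\{b\}]$, possibly infinite. Let $\cF$ be the family of sets
\[
F_\rho=\{v\in R:\delta(b,v)\le\rho(b)\text{ for some }b\in S\},\qquad\rho:S\to\mathbb N .
\]
It contains $\emptyset$ and is closed under unions. To count it, assign each $v\in F_\rho$ to the $b$ that maximizes $\rho(b)-\delta(b,v)$, breaking ties by a fixed order of $S$. If $v$ is assigned to $b$, then by the triangle inequality so are all $\delta(b,v)$ vertices of $R$ on a shortest path from $b$ to $v$ in $G[R\cup\{b\}]$. Lower each $\rho(b)$ to the largest $\delta(b,v)$ with $v$ assigned to $b$, or to $0$ if there is no such $v$. This preserves $F_\rho$ and makes $\sum_b\rho(b)\le|R|$. Hence
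\[
|\cF|\le\binom{|R|+|S|}{|S|}\le(eJ/2)^{2n/J}\le\exp(\e^3n).
\]

{\em Rounding.}
Let $U=\{v\in R:x(v)\ge\e\}$. Independently for $v\in U$, round $x(v)-\e$ up or down to an integer $Y(v)$ with mean $x(v)-\e$. By Hoeffding's inequality, $\Pr[Y(W)\ge x(W)]\le\exp(-2\e^2|W|)$ for each $W\subseteq U$, and $\Pr[Y(U)<x(U)-2\e n]\le\exp(-2\e^2n)$. So we can fix $Y$ such that $Y(U)\ge x(U)-2\e n$, and such that $Y(F\cap U)<x(F\cap U)$ for all $F\in\cF$ with $|F\cap U|\ge\e n$.

Choose $F_0\in\cF$ to maximize $(Y-x)(F_0\cap U)$. The maximum is nonnegative, so $|F_0\cap U|<\e n$. Define $D=Y$ on $U\setminus F_0$ and $D=\lfloor x\rfloor$ elsewhere. Comparing $F_0$ with $F\cup F_0$ gives $(Y-x)((F\setminus F_0)\cap U)\le0$. Therefore
\begin{equation}\label{dom}
D(F)\le x(F)\ \text{ for all }F\in\cF,\qquad\text{and}\qquad D\le x\ \text{ outside }R.
\end{equation}
Moreover $D\ge Y-1$ on $F_0\cap U$, $D\ge x-1$ on $S$, and $x<\e$ outside $U\cup S$. Thus $|D|\ge|x|-5\e n$.

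{\em Feasibility.}
Let $T$ be $R$-closed and put $R_i=\{v\in R\cap T:d_T(v)\le i\}$. Then $R_i=F_\rho$, where $\rho(b)=\max\{0,i-d_T(b)\}$ for $b\in T$ and $\rho(b)=0$ otherwise. Indeed, closedness gives $F_\rho\subseteq R_i$, and the reverse inclusion holds because the tree path from $v\in R_i$ to $r$ first leaves $R$ at a vertex of $S$. On $R$ we have $w_T=\sum_{i\ge1}2^{-i-1}\one_{R_i}$, so (\ref{dom}) yields
\[
w_T(KD+\one_R)\le w_T(Kx+\one_R)\le w_T(\one).
\]
By Lemma \ref{closed}, $KD+\one_R$ is feasible, and hence so is $KD$. By Lemma \ref{converse}, $D$ is unsolvable. Consequently
\[
(1-\e)|C|/K=|x|\le\pi(G,r)+5\e n\le(1+5\e)\,\pi(G,r).
\]
As $\e$ is arbitrary, the theorem follows.
\end{proof}

\section{Extremal Graphs}

Two pebbles on each leaf of a complete binary tree bring two pebbles to its top, whatever its height. The constraints (\ref{LP}), in contrast, charge one pebble per leaf at every level. A single tree does not give a large ratio, since unevenly placed pebbles defeat it. We therefore offer many alternative trees, and we repair errors between layers by redundancy, an idea that goes back to von Neumann \cite{vonN}.

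Throughout this section $j$ is a large integer, $q=2^\lambda$ is the power of two with $j^2\le q<2j^2$, and
\[
B=(q^6+4)2^j,\qquad\sigma=q^5B^j .
\]

\subsection{Random Partitions}

\begin{lem}\label{parts}
\begin{enumerate}
\item[(a)]
A set of size $\sigma$ has a list of $q^5B^2$ partitions into parts of size $q^5$ with the following property. For every function $c$ from the set to $\{0,\ldots,q^2-1\}$ with mean at least $q+1$, in some listed partition at most a $B^{-2}$ fraction of the parts have $c$-sum less than $q^6$.
\item[(b)]
For $p\ge1$, a set of size $B^p$ has a list of $B$ partitions into parts of size $B$ with the following property. For every subset $Z$ with $|Z|\le B^{p-2}$, in some listed partition at most a $B^{-2}$ fraction of the parts contain five or more elements of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the partitions independently and uniformly.

(a) Put $u=B^{j-2}$ and fix $c$. The union of $u$ specified parts is a uniform sample of size $uq^5$. By Hoeffding's inequality, its $c$-sum is below $uq^6$ with probability at most $e^{-2qu}$. So one partition fails with probability at most $\binom{uB^2}{u}e^{-2qu}\le(eB^2e^{-2q})^u<q^{-2u}$, and all fail with probability less than $q^{-2\sigma}$. There are at most $q^{2\sigma}$ functions $c$.

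(b) This is trivial for $p\le2$. Otherwise put $u=B^{p-3}$. We may assume that $|Z|=uB$. The probability that $u$ specified parts each contain at least five elements of $Z$ is at most $\binom B5^uB^{-10u}\le B^{-5u}$. So one partition fails with probability at most $\binom{uB^2}uB^{-5u}\le(eB^{-3})^u$. There are at most $(eB^2)^{uB}$ sets $Z$, and $(eB^2)^{uB}(eB^{-3})^{uB}<1$.
\end{proof}

\subsection{The Construction}

A {\em link} is a path whose interior vertices are new and have degree two. We build a graph $H$ from a root $r$ and $\sigma$ vertices called {\em sources}.

\begin{enumerate}
\item
For each partition of the sources in Lemma \ref{parts}(a), create a {\em tier} of level $0$. It consists of one new vertex, called a {\em hub}, for each part. Join this hub to each source of its part by a link of length $7\lambda$.
\item
A tier of level $i<j$ has $B^{j-i}$ hubs. For each of its partitions in Lemma \ref{parts}(b), create a tier of level $i+1$ with one new hub $h$ for each part. Split the part into $q^6+4$ sets of size $2^j$, and for each set build a {\em gate}: a new complete binary tree of height $j$. Join its top to $h$ by an edge, and match its leaves to the $2^j$ hubs of the set, its {\em inputs}, by links of length $6\lambda-1$.
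\item
Join every hub of level $j$ to $r$ by an edge. Also join every source and every hub to $r$ by a link of length $9\lambda$, called a {\em shortcut}.
\item
Call the graph built so far the {\em core}. Each level has $B^2\sigma$ hubs, so the core has $2^{O(j)}\sigma$ vertices, all within distance $O(j)$ of $r$. Choose $L=O(j)$ so that the sum of $2^{\mathrm{dist}(v,r)}$ over the core is at most $2^L\sigma$. Attach to every source a pendant path of length $L$, its {\em tail}.
\end{enumerate}

Then $\lg|V(H)|=j^2+O(j\lg j)$, and $r$ has eccentricity $O(j)$.

\begin{lem}\label{Hpi}
$\pi(H,r)\le2^Lq^7(q+3)\sigma$.
\end{lem}

\begin{proof}
Let $D$ be unsolvable. Each $v$ holds fewer than $2^{\mathrm{dist}(v,r)}$ pebbles, so the core holds fewer than $2^L\sigma$. Let $D_s$ count the pebbles outside the core on the tail of the source $s$, and put $c(s)=\lfloor D_s/(2^Lq^7)\rfloor$. Any $2^L$ pebbles on a path of length $L$ can reach its end, so $q^7c(s)$ pebbles can be brought to $s$. The shortcut forces $c(s)<q^2$. Also $s$ can deliver $c(s)$ pebbles to any one hub linked to it.

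Suppose that $c$ has mean at least $q+1$. Call a hub {\em loaded} if it holds at least $q^6$ pebbles. By Lemma \ref{parts}(a) we can load all but at most a $B^{-2}$ fraction of some tier of level $0$. A gate whose inputs are all loaded can put two pebbles on each leaf, then two on its top, and then one on the hub above. So a hub can be loaded if at most four members of its part are not loaded, and the hubs of one tier use disjoint parts. By Lemma \ref{parts}(b) and induction, at every level we can load all but at most a $B^{-2}$ fraction of some tier. At level $j$ this loads a neighbor of $r$, a contradiction.

Thus $c$ has mean less than $q+1$, and $\sum_sD_s\le2^Lq^7(q+2)\sigma$. Adding the core gives the result.
\end{proof}

\begin{lem}\label{Hz}
$z_{H,r}\ge2^Lq^8\sigma\cdot j(j/2-1)$.
\end{lem}

\begin{proof}
Put $y_i=(j-i)(j/2-1)$, so that $0=y_j\le y_i\le q/2$. Let $C$ place $2^Lq^8y_0$ pebbles on the free end of every tail. We show that $C$ is feasible.

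Fix $T$, and for $v\in T-r$ define
\[
\val(v)=C(v)-1+\tfrac12\sum_{u\text{ child of }v\text{ in }T}\val(u).
\]
Call $\frac12\val(u)$ the {\em contribution} of $u$ to its parent. Then $w_T(C-\one)$ is the total contribution to $r$. Suppose that $T$ descends from $v$ into a link or tail of length $\ell\ge2$. If it continues along that path to the other end $u$, the path contributes at most $2^{-\ell}\val(u)-\frac12$ to $v$. Otherwise its contribution is negative.

In a gate, measure height from the leaves, and call the neighbor of a vertex in the direction of the hub $h$ its {\em upper} neighbor. We prove the following bounds together, by induction on the number of descendants in $T$.
\begin{enumerate}
\item[(i)] A source has value at most $q^8y_0$.
\item[(ii)] A hub of level $i$ has value at most $q^6y_i$.
\item[(iii)] In a gate with inputs of level $i$, a vertex of height $t$ whose parent in $T$ is its upper neighbor has value at most $\max\{2y_i-t,0\}$.
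\item[(iv)] Every gate vertex of height $t$ has value at most $q+q^72^{t-j-1}$.
\end{enumerate}
A shortcut contributes nothing positive to its source or hub, since $r$ is not a descendant of any vertex.

For (i), the tail contributes at most $q^8y_0$. A link to a hub contributes nothing positive, since $q^{-7}q^6y_0\le\frac12$.

For (iii), a leaf receives at most $2q^{-6}q^6y_i=2y_i$ from its link. A vertex of height $t>0$ has at most two children in $T$, both covered by (iii). Its value is therefore at most $\max\{2y_i-t+1,0\}-1$.

For (iv), note that the bound in (iii) is at most $q$. A gate vertex not covered by (iii) has as children at most one vertex covered by (iii) and possibly its upper neighbor. The latter has value at most $q+q^72^{t-j}$, by (iv) or, if $t=j$, by (ii). Halving and adding gives (iv).

For (ii), leaves of gates have value at most $2q$ by (iv). As $2q^{-6}\cdot2q\le\frac12$, a hub receives nothing positive from the gates of which it is an input. A hub of level $0$ receives at most $qy_0$ from each of its $q^5$ sources. By (iii), a hub of level $i+1$ receives at most $\max\{y_i-j/2,0\}=\max\{y_{i+1}-1,0\}$ from each of its $q^6+4$ gates. The total is at most $q^6y_{i+1}$, because $4y_{i+1}\le q^6$.

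Finally, hubs of level $j$ have value at most $0$. Sources and hubs have value at most $q^9/2$, so no shortcut contributes a positive amount to $r$. Hence $w_T(C-\one)\le0$.
\end{proof}

\begin{thm}\label{lower}
For every $n\ge2$ there is a rooted graph on $n$ vertices with $z_{G,r}\ge(\frac12-o(1))\,\pi(G)\lg n$.
\end{thm}

\begin{proof}
Let $n$ be large and take $j=\lfloor(\lg n)^{1/2}-(\lg n)^{1/4}\rfloor$. Then $j^2\sim\lg n$ and $\lg n\ge j^2+2j^{3/2}$. Write $p=\pi(H,r)$. Lemmas \ref{Hpi} and \ref{Hz} give $z_{H,r}\ge(\frac12-o(1))\,p\lg n$.

Identify the roots of $a=\lfloor(n-1)/(|V(H)|-1)\rfloor\ge2^{j^{3/2}}$ copies of $H$, and attach fewer than $|V(H)|$ leaves to $r$ to obtain a graph $G$ on $n$ vertices. The constraint of a tree is the sum of the constraints of its branches at $r$, so $z_{G,r}\ge a\,z_{H,r}$.

Regard the added leaves and $r$ as one more piece besides the copies of $H$. Since $p\ge|V(H)|$, any $p$ pebbles within one of these $a+1$ pieces can reach $r$. Let $d=O(j)$ be the eccentricity of $r$. Any $(a+1+2^d)p$ pebbles include $2^d$ disjoint groups of $p$ pebbles, each within one piece. They put $2^d$ pebbles on $r$, from where any vertex can be reached. Thus $\pi(G)\le(a+1+2^d)p=(1+o(1))ap$.
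\end{proof}

\section{The Block Lemma}

On powers of paths and cycles we can replace (\ref{LP}) by a condition that loses nothing.

\subsection{Powers of Paths}

Consider the $k^{\rm th}$ power of the path $0,1,\ldots,N$, rooted at $0$. A {\em block} is a set of $k$ consecutive vertices of $[1,N]$, and a {\em blocking} $\cB$ is a possibly empty family of disjoint blocks. The {\em level} $i(v)$ of $v\in[1,N]$ is one more than the number of blocks of $\cB$ lying entirely before $v$. Put $C^\cB(v)=C(v)$ if $v$ lies in a block of $\cB$, and $C^\cB(v)=2\lfloor C(v)/2\rfloor$ otherwise. Define
\[
W_\cB(C)=\sum_{v=1}^N2^{-i(v)}C^\cB(v).
\]
For the empty blocking this is the number of disjoint pairs of pebbles, the potential used in \cite{AlcHur}. For blocks packed consecutively from vertex $1$, the level is the distance to the root, as in the usual weight on a path.

\begin{lem}[Block Lemma]\label{block}
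A configuration $C$ with $C(0)=0$ is unsolvable if and only if $W_\cB(C)<1$ for some blocking $\cB$.
\end{lem}

\begin{proof}
A step from $u$ to $v$ within $[1,N]$ removes weight $2\cdot2^{-i(u)}$ at $u$. If $i(v)\ge i(u)$, it adds at most that much at $v$. If $i(v)<i(u)$, then some block ends in $[v,u-1]$, and every such block contains $v$ because $u-v\le k$. So $v$ is in a block and $i(v)=i(u)-1$, and the step adds exactly $2\cdot2^{-i(u)}$. Thus $W_\cB$ never increases. The neighbors of $0$ have level $1$, so if $W_\cB(C)<1$ none of them ever holds two pebbles.

Conversely, let $C$ be unsolvable. We sweep through $v=N,N-1,\ldots,1$ with a queue of {\em tokens}, which are steps whose destinations are not yet chosen. At $v$ we take three actions.
\begin{enumerate}
\item All tokens in the queue that were issued at $v+k$ land on $v$, each adding a pebble.
\item If $v$ now holds an odd number of pebbles and the queue is nonempty, an oldest token lands on $v$.
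\item The vertex $v$ issues as many tokens as it can, paying two pebbles for each.
\end{enumerate}
Let $Q(v)$ be the length of the queue after $v$, with $Q(N+1)=0$. The landed tokens are legal steps when performed in decreasing order of origin. A token left at the end could land on $0$, so $Q(1)=0$.

If $v$ holds $c$ pebbles after the first action, the other two actions lengthen the queue by exactly $\lfloor c/2\rfloor$. So if nothing lands in the first action, then
\begin{equation}\label{single}
Q(v)=Q(v+1)+\lfloor C(v)/2\rfloor .
\end{equation}
Otherwise $v+k\le N$, and a token issued at $v+k$ stayed in the queue until the sweep reached $v$. Let $I=[v,v+k-1]$. Because of that token, every vertex of $I-v$ was left empty, and no token issued in $I$ has landed by the end of the first action at $v$. By then all $Q(v+k)$ older tokens have landed in $I$. If the queue has length $s$ at that moment, then $C(I)+Q(v+k)=2s+c$. Hence
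\begin{equation}\label{whole}
Q(v)=\lfloor(C(I)+Q(v+k))/2\rfloor .
\end{equation}
Now start at $v=1$. In case (\ref{single}) move to $v+1$, and in case (\ref{whole}) put $I$ into $\cB$ and move to $v+k$. Continue until $N+1$ is reached. Unrolling the recurrences, with $\lfloor(a+\lfloor y\rfloor)/2\rfloor=\lfloor(a+y)/2\rfloor$ for integers $a$, gives $\lfloor W_\cB(C)\rfloor=Q(1)=0$.
\end{proof}

\subsection{Powers of Cycles}

Label $C_n$ by $0,1,\ldots,N$, where $N=n-1$, and take $0$ as the root. A configuration on $C_n^{(k)}$ is unsolvable if and only if it is unsolvable on the $k^{\rm th}$ powers of both paths $0,1,\ldots,N$ and $0,N,\ldots,1$. Indeed, both are subgraphs, and until some neighbor of $0$ first holds two pebbles, every step uses an edge common to both. So $C$ is unsolvable if and only if $C(0)=0$ and there are a {\em left} blocking $\cB$ and a {\em right} blocking $\cB'$, the latter with levels $i'$ counted from $N$ downward, each of weight less than $1$.

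Set $\pi(C_2)=2$, and for $d\ge1$ define
\[
g(2d-2)=2^d-2,\qquad g(2d-1)=\tfrac43(2^d-1).
\]
Then $\lfloor g(m)\rfloor+2=\pi(C_{m+2})$, except when $m\equiv3\pmod4$. In that case $g(m)$ is an integer and $g(m)+1=\pi(C_{m+2})$. Since $g(m+1)\ge\frac43g(m)$, the ratio $g(m)/m$ is nondecreasing for $m\ge3$.

\begin{thm}\label{cycles}
Let $n\ge3$ and $k\ge1$, and write $n-2=mk+b$ with $0\le b<k$. Then
\[
\pi(C_n^{(k)})=\max\{n,\ \pi(C_{m+2})+b+\eta\},
\]
where $\eta=1$ if $m\equiv3\pmod4$ and $b>0$, and $\eta=0$ otherwise.
\end{thm}

\begin{proof}
The case $k=1$ is immediate, so let $k\ge2$. Put $t=b+1$, so that $N=mk+t$. We must show that the largest unsolvable size is $\max\{N,\lfloor g(m)\rfloor+t\}$, with the second term lowered by one when $m\equiv3\pmod4$ and $t=1$.

{\em Lower bound.}
Let $m\in\{2d-2,2d-1\}$, $a=(d-1)k$, and $P=2^d-1$. The first $a$ and last $a$ vertices of $[1,N]$ will be empty. The left blocking tiles the first $a$, and the right blocking tiles the last $a$.

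If $m$ is even, put one pebble on each of $a+1,\ldots,a+t$ and $P-1$ more on $a+1$. Both weights are $(P-1)/2^d$, and the size is $g(m)+t$.

If $m$ is odd, put one pebble on each of $a+1,\ldots,a+t$ and on $a+t+k$. Add $2p$ pebbles to $a+1$ and $2p'$ to $a+t+k$. Add $I=[a+t,a+t+k-1]$ to the left blocking and $I+1$ to the right. The weights are $(2p+p'+1)/2^d$ and $(p+2p'+1)/2^d$. For odd $d$, take $p=p'=(P-1)/3$, which gives size $\lfloor g(m)\rfloor+t$. For even $d$ and $t=1$, take $p=P/3$ and $p'=P/3-1$, which gives size $g(m)$. For even $d$ and $t\ge2$, remove the pebble at $a+t$, use the now empty block $I$ in both blockings, and take $p=p'=P/3$. Both weights are then $P/2^d$, and the size is $g(m)+t$.

{\em Upper bound.}
Let $C$ be unsolvable with $E=|C|-N>0$, and put $\phi(x)=g(x)-xk$. We need $E\le\phi(m)$, with strict inequality if $m$ is odd and $t=1$. It suffices to find $x\le m$ with
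\begin{equation}\label{goal}
E\le\phi(x),\quad\text{strictly if $x=m$ is odd and $t=1$.}
\end{equation}
Indeed, $\phi(x)>0$ forces $x\ge3$, and then $\phi(m)\ge(m/x)\phi(x)$.

Take blockings $\cB=\{B_1,B_2,\ldots\}$ and $\cB'=\{B'_1,B'_2,\ldots\}$ of weight less than $1$, numbered from the left and from the right respectively. Now let $d=\max_v\min\{i(v),i'(v)\}$ and $P=2^d-1$. Let $M$ be the nonempty interval on which both levels are at least $d$. Then $\min\{i,i'\}=d$ on $M$, $i<d$ to its left, and $i'<d$ to its right. Put $\ell=\max_Mi-d$ and $\ell'=\max_Mi'-d$. By symmetry assume $\ell\ge\ell'$.

The blocks $B_1,\ldots,B_{d-1}$ lie to the left of $M$, while $B_d,\ldots,B_{d+\ell-1}$ lie in $M$ and miss its last vertex. The mirror statements hold for $\cB'$. Hence $N>(2d-2+\ell)k$, and so $m\ge2d-2+\ell$.

Let $X$ be the sum of $C^\cB$ to the left of $M$, and $X'$ the sum of $C^{\cB'}$ to its right. Put
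\[
Y=\sum_{v\in M}2\lfloor C(v)/2\rfloor,\qquad
Z=\sum_{v\in M}2^{d-i(v)}\cdot2\lfloor C(v)/2\rfloor,\qquad S=X+X'+Y.
\]
Let $o$ count the $v\in B_d$ with $C(v)$ odd if $\ell\ge1$, and let $o=0$ if $\ell=0$. Define $Z'$ and $o'$ from $\cB'$ in the same way. The two weight conditions imply
\begin{equation}\label{two}
2X+Z+o<2^d,\qquad2X'+Z'+o'<2^d .
\end{equation}
Also $Z\ge2^{-\ell}Y$, $Z'\ge2^{-\ell'}Y$, and $Z+Z'\ge(1+2^{-\ell})Y$.

Let $\nu$ count the $v\in M$ with $C(v)$ even. Summing $C(v)-1$ over $[1,N]$ gives
\begin{equation}\label{excess}
E\le S-(2d-2)k-\nu .
\end{equation}
If $\ell\ge1$ then $\nu\ge k-o\ge0$, and so for $0\le\theta\le1$,
\begin{equation}\label{theta}
E\le S+\theta o-(2d-2+\theta)k .
\end{equation}

Suppose $\ell=0$. Both left sides in (\ref{two}) are even, hence at most $2^d-2$. Averaging gives $S\le2^d-2$, so (\ref{goal}) holds with $x=2d-2$.

Suppose $\ell=\ell'=1$. Both left sides are integers, and adding them gives $S+\frac23(o+o')\le\frac43P$. Since $\nu\ge k-\min\{o,o'\}$, (\ref{excess}) yields $E\le\phi(2d-1)$. Equality requires $o=o'=0$ and $\nu=k$, hence $B_d=B_d'$. This block misses both ends of $M$, so equality forces $N\ge(2d-1)k+2$. Thus (\ref{goal}) holds with $x=2d-1$.

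In the remaining cases $\ell\ge1$. Discard the terms of level above $d$ from $Z$ and $Z'$. The left sides in (\ref{two}) become integers, and each vertex of $M$ survives in at least one. So $S+o\le2P$, and (\ref{theta}) gives $0<E\le2P-(2d-1)k$. As $k\ge2$, this forces $d\ge3$. In each row below we have $S+\theta o\le\alpha$ and $2d-2+\theta<x\le m$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{case}&\theta&\alpha&x&\text{condition}\\\hline
\ell=1,\ \ell'=0&1/2&(5P-3)/4&2d-1&(9-2d)P\le18d-9\\
\ell=2&4/5&4(2P+1)/5&2d&2d\le(d-3)P\\
\ell\ge3&1&2P&2d+1&(7-2d)P\le4d-2
\end{array}
\]
In the first row, the left sides of (\ref{two}) are at most $P$ and $P-1$, and we add them with multipliers $\frac12$ and $\frac34$. In the second they are multiples of $\frac12$, hence at most $P+\frac12$, and both multipliers are $\frac45$. The third row was just proved.

The condition in each row is a rearrangement of $\alpha/(2d-2+\theta)\le g(x)/x$. When it holds, (\ref{theta}) gives
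\[
0<E\le\frac{2d-2+\theta}{x}\,\phi(x)<\phi(x).
\]
The conditions hold for all $d\ge3$, except in the second row with $d=3$. There $0<E\le12-24k/5$, so $k=2$ and $E\le2=\phi(6)$. This proves (\ref{goal}) in every case.
\end{proof}

\begin{cor}\label{exponent}
Let $n\ge3$, and let $\mu$ be the largest integer with $\pi(C_{\mu+2})\le n$. Then
\[
e_\pi(C_n)=\left\lceil\max\left\{\frac{n-1}{\mu+1},\ \frac{\min\{\lfloor g(\mu)\rfloor,\,n-2\}}{\mu}\right\}\right\rceil .
\]
In particular, $e_\pi(C_n)=n/(2\lg n)+O(n/\lg^2n)$.
\end{cor}

\begin{proof}
We show that $C_n^{(k)}$ is Class 0 exactly when $k$ is at least both fractions. Write $n-2=mk+b$ as before. By Theorem \ref{cycles}, the graph is Class 0 if and only if either $mk\ge\lfloor g(m)\rfloor$, or $b=0$ and $m\le\mu$. Also, $k$ is at least the first fraction if and only if $m\le\mu$.

If $m>\mu$, then $\pi(C_{m+2})>n$ and the graph is not Class 0. If $m=\mu$, the criterion says precisely that $\mu k\ge\min\{\lfloor g(\mu)\rfloor,n-2\}$. If $m<\mu$, then $\mu k\ge n-1\ge g(\mu)$, so $k$ is at least both fractions. In this case $mk\ge\lfloor g(m)\rfloor$: for $m\ge3$ we have $g(m)/m\le g(\mu)/\mu\le k$, and for $m\le2$ we have $\lfloor g(m)\rfloor=m$.

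The estimate follows from $\mu=2\lg n+O(1)$.
\end{proof}

For example, (\ref{old}) places $e_\pi(C_{355})$ between $21$ and $32$. Here $\mu=15$ and $g(\mu)=340$, so the exponent is $23$.

\section{Remarks}

Theorems \ref{upper} and \ref{lower} show that the integer program and its relaxation have asymptotically the same worst ratio to the pebbling number. They measure the quality of the bound and make no claim about the time needed to compute it, since (\ref{LP}) can have exponentially many constraints.

Corollary \ref{exponent} cannot be obtained by summing tree constraints. If $C_n^{(k)}$ has diameter $d\ge2$, then \cite[Theorem 2.1]{BMF} gives $\hat z_{C_n^{(k)},r}\ge n-1+2^{d-1}-2k$. So the relaxation certifies Class 0 only when $2^d\le4k$, whereas by Theorem \ref{cycles} the property persists until $2^d$ has order $dk$. This accounts for the term $\lg\lg n$ in (\ref{old}).

Our extremal graphs are very large and have vertices of high degree. It would be useful to know natural classes on which Hurlbert's question has a positive answer.

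\begin{qst}
Is $z_{G,r}/\pi(G,r)$ bounded on planar graphs, or on vertex-transitive graphs?
\end{qst}

\end{document}
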